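# Tachibana's theorem beyond the pointwise Bochner threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed $n$-manifold with harmonic curvature and $(n-1)$-nonnegative curvature operator is Einstein or locally symmetric. The number $n-1$ is optimal in every dimension. We also prove that the manifold is locally symmetric if the curvature operator is $\frac{4(n-1)^2}{5n}$-nonnegative. For $n\ge7$ this improves the best known threshold $\frac{2(n-1)}3$, even for Einstein metrics.

## 1. Introduction

Manifolds are connected and have dimension $n\ge3$. Let $R$ be the curvature operator on $\Lambda^2TM$, normalized to be the identity on the unit sphere. Its eigenvalues are $\lambda_1\le\dots\le\lambda_N$, where $N=\binom n2$. For real $k\in[1,N]$, we call $R$ *$k$-nonnegative* if
$$\Sigma_k:=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}\ge0,$$
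and *$k$-positive* if $\Sigma_k>0$. Larger $k$ gives a weaker condition.

*Harmonic curvature* means $\operatorname{div}R=0$. Equivalently, $\operatorname{Ric}$ is a Codazzi tensor, and then the scalar curvature is constant.

### Previous results

- Tachibana [T] proved that a closed manifold with harmonic curvature and $R\ge0$ is locally symmetric.
- Petersen and Wink [PW] proved this for Einstein metrics with $\lfloor\frac{n-1}2\rfloor$-nonnegative $R$.
- Colombo, Mariani and Rigoli [CMR] obtained the threshold $\lfloor\frac{n-1}2\rfloor$ for harmonic curvature, on closed and on complete parabolic manifolds. For $n=3$ they need only $\operatorname{Ric}\ge0$.
- The best threshold known to me is due to Li and Petersen [LP]: a closed Einstein manifold with $n\geq4$ and $\frac{2(n-1)}3$-nonnegative $R$ is locally symmetric. They extend this to harmonic curvature for $n\le341$ and leave larger $n$ open. They also show that $\frac{2(n-1)}3$ is optimal for the pointwise nonnegativity of the Bochner curvature term.

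### New results

A complete manifold is *parabolic* if its bounded subharmonic functions are constant. Equivalently [G], there are compactly supported Lipschitz functions $\phi_j$, converging locally uniformly to $1$, with $\int|\nabla\phi_j|^2\to0$.

In the following theorems, **$M$ is closed or, more generally, complete and parabolic.**

**Theorem A.** *Suppose that $n\ge4$, that $M$ has harmonic curvature, and that $R$ is $k_n$-nonnegative, where*
$$k_n=\frac{4(n-1)^2}{5n}.$$
*Then $M$ is locally symmetric. If $R$ is $k_n$-positive at some point, then $M$ is a quotient of a round sphere.*

We have $k_n>\frac{2(n-1)}3$ exactly when $n\ge7$. In these dimensions Theorem A is new even for Einstein metrics. It also settles the case left open in [LP].

For non-Einstein metrics we obtain the optimal threshold.

**Theorem B.** *If $M$ has harmonic curvature and $R$ is $(n-1)$-nonnegative, then $\nabla\operatorname{Ric}=0$, and $M$ is Einstein or locally symmetric.*

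*For every $n\ge3$ and every $k\in(n-1,N]$, there is a metric on $S^1\times S^{n-1}$ with harmonic curvature, $k$-positive curvature operator, and $\nabla\operatorname{Ric}\not\equiv0$.*

Wu [W] proved that closed Einstein four-manifolds with $3$-nonnegative $R$ are locally symmetric. Together with Theorem B, this shows that the optimal threshold in Tachibana's theorem for $n=4$ is $3$.

Berger and Ebin [BE] proved that Codazzi tensors of constant trace are parallel on closed manifolds of nonnegative sectional curvature. Theorem B follows from a sharp extension of their result.

**Theorem C.** *Suppose that, for every orthonormal basis of every tangent space of $M$, the sum of any $n-1$ of the sectional curvatures $K_{ij}$, $i<j$, is nonnegative. Then every bounded Codazzi tensor of constant trace is parallel.*

By Ky Fan's principle, this hypothesis holds if $R$ is $(n-1)$-nonnegative.

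I do not claim that $k_n$ is optimal. For $n\ge5$ and $\max\{k_n,\frac{2(n-1)}3\}<k\le n-1$, Theorem B reduces the problem to Einstein metrics, and that case is not settled here.

The proofs use integral identities for *powers* of the tensor under study. For Codazzi tensors, divergence identities with eigenvalue-dependent weights have been used under different hypotheses; see [AB, CLZ]. The formalism of Section 2 follows [PW], and Lemma 6 is due to [LP].

## 2. Two standard tools

**Lemma 1.** *Let $\lambda_1\le\dots\le\lambda_N$ be real numbers with $\Sigma_k\ge0$. Suppose that $0\le b_\alpha\le B:=\frac1k\sum_\beta b_\beta$ for all $\alpha$. Then*
$$\sum_\alpha\lambda_\alpha b_\alpha\ge B\,\Sigma_k\ge0.$$
*The first inequality is strict if $\lambda_1<0$ and $b_1<B$.*

*Proof.* Put $\lambda_*=\lambda_{\lceil k\rceil}$, so that $\lambda_*\ge0$. Then
$$\sum\lambda_\alpha b_\alpha=kB\lambda_*+\sum(\lambda_\alpha-\lambda_*)b_\alpha\ge kB\lambda_*+B\sum_{\alpha<\lceil k\rceil}(\lambda_\alpha-\lambda_*)=B\Sigma_k .$$
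The term $\alpha=1$ gives the strictness assertion. ∎

Identify $\Lambda^2$ with $\mathfrak{so}(n)$ by $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$, and take the $e_i\wedge e_j$, $i<j$, to be orthonormal. Let $\eta_\alpha$ be an orthonormal eigenbasis of $R$. For a self-adjoint endomorphism $T$ of $\Lambda^2$, set
$$Q(T)=\sum_\alpha\lambda_\alpha\big|[\operatorname{ad}_{\eta_\alpha},T]\big|^2,$$
using Hilbert–Schmidt norms.

View $T$ as a $\Lambda^2$-valued $2$-form. Let $c(v)=v\wedge{}-\iota_v$ act on the form factor, and put
$$\mathcal D=\sum_i c(e_i)\nabla_i=d^\nabla+\delta^\nabla .$$
The operator $\mathcal D$ is formally self-adjoint, and $|c(v)\psi|=|v||\psi|$. The Weitzenböck formula reads
$$\langle\mathcal D^2T,T\rangle=\langle\nabla^*\nabla T,T\rangle+\tfrac12Q(T).\tag{1}$$

This formula needs no Bianchi identity for $T$. Indeed,
$$\mathcal D^2=\nabla^*\nabla+\sum_{i<j}c(e_i)c(e_j)[\nabla_i,\nabla_j].$$
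The degree-preserving part of $c(e_i)c(e_j)$ is the action of $e_i\wedge e_j$ on the first factor of $\Lambda^2\otimes\Lambda^2$. The commutator $[\nabla_i,\nabla_j]$ acts as $-R(e_i\wedge e_j)$ on both factors. The curvature term is therefore
$$\sum_\alpha\lambda_\alpha\big\langle(\eta_\alpha^{(1)}+\eta_\alpha^{(2)})T,\eta_\alpha^{(1)}T\big\rangle,$$
which equals $\frac12Q(T)$ because $T$ is symmetric.

If $\mathcal DT=0$, then (1) gives
$$\tfrac12\Delta|T|^2=|\nabla T|^2+\tfrac12Q(T),\qquad\Delta=\operatorname{div}\nabla.\tag{2}$$
This applies to $R$ when the curvature is harmonic, and to the Weyl operator $W$ when the metric is Einstein.

## 3. Proof of Theorem C

After subtracting a constant multiple of the metric, we have a bounded trace-free Codazzi tensor $Z$. At a point, choose an orthonormal eigenbasis with eigenvalues $z_i$, and put
$$u=|Z|^2,\qquad s_{ij}=z_i+z_j,\qquad t_{ijk}=\nabla_kZ_{ij}.$$
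The tensor $t$ is totally symmetric and trace-free. Since $\sum z_i=0$, we have $z_i^2\le\frac{n-1}nu$.

Define constants $m$ and $\kappa$ as follows.

- If $3\le n\le6$, let $m=1$ and $\kappa=\frac{2(n-2)}{n(n-1)}\in[\frac4{15},\frac13]$.
- If $n\ge7$, let $m=2$ and $\kappa=\frac{n^2-4}{n(n-1)}\in[1,\frac{15}{14}]$.

We will construct a vector field whose divergence contains the sectional curvatures with weights
$$\omega_{ij}=(z_i-z_j)^2(\kappa u+s_{ij}^2)^m .$$

### 3.1. The weights

**Lemma 2.** *For every pair $p<q$, we have $(n-1)\omega_{pq}\le\sum_{i<j}\omega_{ij}$.*

*Proof.* We may assume $u=1$ and $(p,q)=(1,2)$. Put
$$S=(z_1+z_2)^2,\qquad D=(z_1-z_2)^2,\qquad \bar S=\sum_i z_i^4-\frac1n.$$
We have $\sum_{i<j}(z_i-z_j)^2=n$ and $\sum_{i<j}(z_i-z_j)^2s_{ij}^2=n\bar S$. Jensen's inequality gives $\sum_{i<j}\omega_{ij}\ge n(\kappa+\bar S)^m$. Set
$$D_0=\frac n{n-1},\qquad S_0=\frac{(n-2)^2}{n(n-1)},\qquad\delta=D-D_0,\qquad\sigma=S-S_0.$$
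It suffices to prove that
$$H:=\kappa+\bar S-(D/D_0)^{1/m}(\kappa+S)\ge0 .$$
The constant $\kappa$ was chosen so that $\frac{\kappa+S_0}{mD_0}=\frac{n-2}n$.

From $\sum_{i\ge3}z_i^4\ge(1-z_1^2-z_2^2)^2/(n-2)$ we obtain
$$\begin{aligned}\bar S&\ge\frac{SD}2+\frac n{8(n-2)}\Big(S+D-\frac4n\Big)^2\\&=S+\frac{n-2}n\delta+\frac{\sigma\delta}2+\frac n{8(n-2)}(\sigma+\delta)^2 .\end{aligned}\tag{3}$$

*Case $m=1$.* By (3),
$$H\ge\frac n{8(n-2)}(\sigma+\delta)^2-\frac{n-2}{2n}\sigma\delta .$$
This is nonnegative because $4\sigma\delta\le(\sigma+\delta)^2$.

*Case $m=2$.* Put $x=\sqrt{D/D_0}$. Then $x=1+\frac\delta{2D_0}-\frac12(x-1)^2$ and $\delta=D_0(x^2-1)$. By (3) and $S\ge0$,
$$H\ge\frac{\sigma\delta}{2n}+\frac n{8(n-2)}(\sigma+\delta)^2+\frac\kappa2(x-1)^2.\tag{4}$$
Minimizing the right side over $\sigma\in\mathbb R$ gives
$$H\ge\frac\kappa2(x-1)^2\Big(1-\frac{(x+1)^2}{n-2}\Big).$$
Since $n\ge7$, this is nonnegative for $x\le\frac{11}9$.

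For $x>\frac{11}9$ we have $\delta>0$. Discard the middle term of (4), and use $\sigma\ge-S_0$ and
$$\frac{S_0}{n-1}=\frac{(n-2)\kappa}{(n+2)(n-1)}\le\frac\kappa{10}.$$
This gives $H\ge\frac\kappa2(x-1)\big(x-1-\frac{x+1}{10}\big)\ge0$. ∎

### 3.2. The vector field

For positive integers $p,q$, define
$$(Y_{pq})_i=\sum_{j,k}(Z^q)_{jk}\nabla_j(Z^p)_{ik}-\sum_k(Z^q)_{ik}(\operatorname{div}Z^p)_k .$$
Let $h_p(x,y)=\sum_{a=0}^{p-1}x^ay^{p-1-a}$. In the eigenbasis, $\nabla_i(Z^p)_{jk}=h_p(z_j,z_k)t_{ijk}$. Hence
$$(\operatorname{div}Z^p)_i=\sum_jh_p(z_i,z_j)t_{jji},\qquad(Y_{pq})_i=\sum_j(z_j-z_i)(h_ph_q)(z_i,z_j)\,t_{jji}.\tag{5}$$
The Ricci identity gives
$$\begin{aligned}\operatorname{div}Y_{pq}={}&\sum_{i<j}K_{ij}(z_i^p-z_j^p)(z_i^q-z_j^q)\\&+\sum_{i,j,k}h_p(z_i,z_k)h_q(z_j,z_k)t_{ijk}^2-\langle\operatorname{div}Z^p,\operatorname{div}Z^q\rangle .\end{aligned}\tag{6}$$

Put $b=\kappa u$, and define the smooth vector field
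$$Y=\begin{cases}bY_{11}+Y_{22},&m=1,\\ b^2Y_{11}+2bY_{22}+Y_{24}+2Y_{33}-2Y_{15},&m=2.\end{cases}$$
Since $h_2h_4+2h_3^2-2h_1h_5=(x+y)^4$, formula (6) yields
$$\operatorname{div}Y=\sum_{i<j}K_{ij}\omega_{ij}+\mathcal G,\tag{7}$$
where $\mathcal G$ is quadratic in $t$ and homogeneous of degree $2m$ in $Z$.

**Lemma 3.** *There is $\varepsilon_n>0$ such that $\mathcal G\ge\varepsilon_nu^m|\nabla Z|^2$.*

*Proof.* We may assume $Z\ne0$. Let $E_1,E_2,E_3$ be the elementary symmetric functions of $s_{ij},s_{jk},s_{ki}$. After symmetrization in $i,j,k$, the triple sums in (6) contribute $\sum\Theta_{ijk}t_{ijk}^2$ to $\mathcal G$, where
$$\Theta_{ijk}=\begin{cases}b+\frac13E_2,&m=1,\\ b^2+\frac23bE_2+\frac13(4E_1E_3-E_2^2),&m=2.\end{cases}$$
To check the quartic part, expand in the monomial symmetric functions $M_\bullet$ of $z_i,z_j,z_k$. Both expressions equal $\frac13(-M_4+2M_{31}+5M_{22}+8M_{211})$.

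By (5), the remaining terms of $\mathcal G$ involve only the components $t_{jji}$. Thus
$$\mathcal G=\sum_{i,j,k\text{ distinct}}\Theta_{ijk}t_{ijk}^2+\sum_iq_i,$$
where $q_i$ is a quadratic form in $(t_{jji})_{j=1}^n$. After normalizing $Z$, it suffices to bound these $\Theta_{ijk}$ below by a positive constant and to show that each $q_i$ is uniformly positive definite.

For fixed $i$, write
$$z=z_i,\qquad s_j=z+z_j,\qquad t_j=t_{jji},\qquad\mu=\sum_jz_jt_j .$$
Since $\sum_jt_j=0$, we have
$$\operatorname{div}Z=0,\qquad(\operatorname{div}Z^2)_i=(Y_{11})_i=\mu,\qquad\nabla_ib=2\kappa\mu.$$

**Case $m=1$.** Normalize $u=1$. For distinct indices,
$$E_2=\tfrac32(z_i+z_j+z_k)^2-\tfrac12(z_i^2+z_j^2+z_k^2)\ge-\tfrac12,$$
so $\Theta_{ijk}\ge\kappa-\frac16\ge\frac1{10}$.

Next, $q_i=\sum_j\rho_jt_j^2-(1-2\kappa)\mu^2$, where $\rho_i=\kappa+4z^2$ and
$$\rho_j=3\kappa+5z_j^2+6z_jz+z^2\ge\tfrac45(1-z^2)\ge\tfrac4{5n}\qquad(j\ne i).$$
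Hence $\sum_jz_j^2/\rho_j\le\frac14+\frac54=\frac32$. Since $1-2\kappa\le\frac7{15}$, Cauchy–Schwarz gives $q_i\ge\frac3{10}\sum_j\rho_jt_j^2$.

**Case $m=2$.** Normalize $b=1$, so that $u\le1$.

For distinct indices, write $s_{ij},s_{jk},s_{ki}$ as $a+y_1,a+y_2,a+y_3$ with $\sum y_l=0$. Then $v:=\sum y_l^2\le u\le1$, and $|y_1y_2y_3|\le(v/3)^{3/2}<\frac14$. Therefore
$$\Theta_{ijk}=(1+a^2)^2-\frac v3-a^2v+4ay_1y_2y_3-\frac{v^2}{12}\ge\frac7{12}+a^2-|a|\ge\frac13 .$$

Now consider $q_i$. We have $\Theta_{iii}=(1+4z^2)^2$ and, for $j\ne i$,
$$\rho_j:=3\Theta_{jji}=(1+s_j^2)(3+7s_j^2-8zs_j).$$
Let $\sum'$ denote summation over $j\ne i$. Put $r=1-z^2\ge\frac1n$ and
$$\nu=\sum{}'z_jt_j,\qquad\xi=\sum{}'z_js_jt_j,\qquad\zeta=\sum{}'z_j^2s_jt_j .$$
Then $\mu=zt_i+\nu$, and (5) gives
$$\begin{aligned}(\operatorname{div}Z^3)_i&=2z^2t_i+\xi,\\(\operatorname{div}Z^4)_i&=2z^3t_i+\zeta+z^2\mu,\\(Y_{22})_i&=2z^3t_i+\zeta-z^2\mu.\end{aligned}$$
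With $C=4\kappa-1\in[3,\frac{23}7]$, it follows that
$$q_i=\sum{}'\rho_jt_j^2+\big(4\kappa r\mu^2+C\mu\zeta\big)+J,$$
where
$$\begin{aligned}J&=(1+4z^2)^2t_i^2-(2+z^2)\mu^2+2Cz^3t_i\mu-2(2z^2t_i+\xi)^2\\
&=\big(1+6z^2+(7+2C)z^4\big)t_i^2+2z\big((C-1)z^2-2\big)t_i\nu-8z^2t_i\xi-(2+z^2)\nu^2-2\xi^2 .\end{aligned}$$

Since $C^2/(16\kappa)\le\frac23$, we have
$$4\kappa r\mu^2+C\mu\zeta\ge-\frac{2\zeta^2}{3r}.$$
To estimate $J$, use $C\ge3$ and $|(C-1)z^2-2|\le2$, together with
$$4|zt_i\nu|\le8z^2t_i^2+\tfrac12\nu^2,\qquad8z^2|t_i\xi|\le12z^4t_i^2+\tfrac43\xi^2.$$
This gives
$$J\ge r^2t_i^2-(\tfrac52+z^2)\nu^2-\tfrac{10}3\xi^2.$$
Because $\sum'z_j^2\le r$, Cauchy–Schwarz gives
$$\nu^2\le r\sum{}'t_j^2,\qquad\xi^2\le r\sum{}'s_j^2t_j^2,\qquad\zeta^2\le r^2\sum{}'s_j^2t_j^2.$$
Combining these estimates,
$$q_i\ge r^2t_i^2+\sum{}'\Big[\rho_j-r\big(\tfrac52+z^2+4s_j^2\big)\Big]t_j^2 .$$
The bracket equals
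$$6\big(s_j-\tfrac23z\big)^2+4s_j^2(s_j-z)^2+3s_j^4+\big(z^2-\tfrac7{12}\big)^2+\tfrac{23}{144},$$
so it is at least $\frac{23}{144}$. ∎

### 3.3. Conclusion

By Lemma 2, we may apply Lemma 1 to the numbers $K_{ij}$, arranged in increasing order, with $k=n-1$. It gives $\sum K_{ij}\omega_{ij}\ge0$. By (7) and Lemma 3,
$$\operatorname{div}Y\ge\varepsilon_nu^m|\nabla Z|^2.$$
By (5), $|Y|\le C_nu^{m+1/2}|\nabla Z|$. Multiply the last display by $\phi_j^2$, taking $\phi_j=1$ if $M$ is closed. Integration by parts and Cauchy–Schwarz give
$$\int\phi_j^2u^m|\nabla Z|^2\le C_n'\int u^{m+1}|\nabla\phi_j|^2\longrightarrow0 .$$
Thus $\nabla Z=0$ wherever $Z\ne0$. The same holds on the interior of the zero set of $Z$, and hence everywhere by continuity. ∎

## 4. Proof of Theorem B

The Ricci tensor is Codazzi, nonnegative and of constant trace. It is therefore bounded, and Theorem C gives $\nabla\operatorname{Ric}=0$.

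Suppose that $M$ is not Einstein. Then $TM=E\oplus E^\perp$ for a nonzero proper parallel subbundle $E$. The operator $R$ vanishes on $E\wedge E^\perp$, which has dimension at least $n-1$. In particular, $R$ is nowhere $(n-1)$-positive.

A negative eigenvalue together with $n-2$ zero eigenvalues would violate $(n-1)$-nonnegativity. Hence $R\ge0$. Since its trace is constant, $R$ is bounded. By (2), $|R|^2$ is subharmonic, hence constant, and (2) then gives $\nabla R=0$.

For sharpness we use Derdziński's examples [D]. The equation
$$v''=\frac{(n-2)^2}4\Big(v-v^{\frac{n+2}{n-2}}\Big)$$
has a center at $v=1$, so it has nonconstant periodic solutions arbitrarily $C^2$-close to $1$. The corresponding metrics
$$v^{4/(n-2)}(dt^2+g_{S^{n-1}})$$
on $S^1\times S^{n-1}$ are locally conformally flat, with scalar curvature $(n-1)(n-2)$. They therefore have harmonic curvature.

Their curvature eigenvalues are uniformly close to those of the cylinder, which are $0$ with multiplicity $n-1$ and $1$ otherwise. For any fixed $k>n-1$, these metrics are thus $k$-positive when $v$ is close enough to $1$.

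Finally, write the metric as $dr^2+f(r)^2g_{S^{n-1}}$, with $f$ periodic and nonconstant. The Ricci eigenvalue $-(n-1)f''/f$ changes sign, so $\operatorname{Ric}$ is not parallel. ∎

## 5. Proof of Theorem A

In Sections 5.1 and 5.2, $M$ is a closed Einstein manifold with $n\ge4$. Then $R-W$ is a constant multiple of the identity, and $\mathcal DW=0$.

### 5.1. An integral inequality

Beyond the Li–Petersen threshold, $Q(W)$ can be negative. We compensate with the Weitzenböck formula for $W^2=W\circ W$.

**Proposition 4.** *With $u=|W|^2$,*
$$\int_M\big(u\,Q(W)+Q(W^2)\big)\le-\int_M\big(|\nabla u|^2+2|\nabla(W^2)|^2\big)\le0 .$$

*Proof.* Take a local orthonormal frame $\theta_\alpha$ of $\Lambda^2$ that is parallel at a given point, and put $\psi_\alpha=W\theta_\alpha$. Then
$$W=\sum_\alpha\psi_\alpha\otimes\theta_\alpha,\qquad W^2=\sum_\alpha\psi_\alpha\otimes\psi_\alpha.$$
At that point, $\mathcal DW=0$ says that $\sum_ic(e_i)\nabla_i\psi_\alpha=0$ for every $\alpha$. Hence
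$$\mathcal D(W^2)=\sum_{i,\alpha}c(e_i)\psi_\alpha\otimes\nabla_i\psi_\alpha=\sum_\gamma\Big(\sum_\alpha c(v_{\alpha\gamma})\psi_\alpha\Big)\otimes\theta_\gamma,$$
where $v_{\alpha\gamma}=\sum_i\langle\nabla_i\psi_\alpha,\theta_\gamma\rangle e_i$. It follows that
$$|\mathcal D(W^2)|^2\le\sum_\gamma\Big(\sum_\alpha|v_{\alpha\gamma}||\psi_\alpha|\Big)^2\le u|\nabla W|^2 .$$
Integrating (1) for $T=W^2$ now gives
$$\int\Big(|\nabla(W^2)|^2+\tfrac12Q(W^2)\Big)\le\int u|\nabla W|^2 .$$
Multiplying (2) for $T=W$ by $u$ and integrating gives
$$\int u|\nabla W|^2=-\tfrac12\int\big(|\nabla u|^2+uQ(W)\big).$$
These two formulas prove the claim. ∎

### 5.2. The pointwise inequality

**Proposition 5.** *At a point where $R$ is $k_n$-nonnegative,*
$$|W|^2Q(W)+Q(W^2)\ge0.$$
*The inequality is strict if $W\ne0$ and either $\lambda_1<0$ or $\Sigma_{k_n}>0$.*

We need two lemmas. The first is from [LP, §3], and we include its short proof.

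**Lemma 6.** *Let $L\in\mathfrak{so}(n)$ be a unit vector, let $\eta_\beta$ be an orthonormal basis, and put $m_\beta=|[L,\eta_\beta]|^2$. Then*
$$m_\beta\le2,\qquad\sum_\beta(m_\beta-1)_+\le2.$$

*Proof.* Write $L=\sum a_ie_{2i-1}\wedge e_{2i}$ with $a_i\ge0$ and $\sum a_i^2=1$. The only eigenvalues of $H=-\operatorname{ad}_L^2$ that can exceed $1$ are the numbers $(a_i+a_j)^2\le2$, $i<j$, each occurring twice.

A pair with $a_i+a_j>1$ has $a_i^2+a_j^2>\frac12$, so any two such pairs intersect. These pairs therefore form a triangle or a star. For a triangle, $\sum(a_i+a_j)^2\le4$. For a star with center $1$ and $h$ leaves,
$$\sum_j(a_1+a_j)^2\le\sum_j\Big((1+\tfrac1h)a_1^2+(1+h)a_j^2\Big)\le h+1.$$
In either case $\operatorname{tr}(H-1)_+\le2$. The lemma follows because $m_\beta=\langle H\eta_\beta,\eta_\beta\rangle$. ∎

Define
$$F(a;x,y)=(x-y)^2\Big(1+(x+y)^2+\tfrac12(a-x)(a-y)\Big).$$

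**Lemma 7.** *Fix $a\in\mathbb R$ and put*
$$\ell=1+\tfrac78a^2,\qquad\epsilon=\tfrac5{42}\ell^2,\qquad\varphi(x)=\ell x^2+\tfrac54x^4,\qquad\chi=\min\{\varphi,\epsilon\}.$$
*If $x^2+y^2\le1$, then*
$$0\le F(a;x,y)\le\varphi(x)+\chi(x)+\varphi(y)+\chi(y).$$

*Proof.* The lower bound follows from $(a-x)(a-y)\ge-\frac14(x-y)^2\ge-\frac12$.

For the upper bound, use $-\frac12a(x+y)\le\frac38a^2+\frac16(x+y)^2$. This gives $F\le\varphi(x)+\varphi(y)+E$, where
$$E=-2\ell xy+\tfrac12xy(x-y)^2-\tfrac52x^2y^2-\tfrac1{12}(x^2-y^2)^2 .$$
If $xy\ge0$, then $E\le0$ and we are done.

Otherwise, put $p=|x|$ and $q=|y|$. Then $E=2\ell pq-V$, where
$$V=\tfrac12pq(p+q)^2+\tfrac52p^2q^2+\tfrac1{12}(p^2-q^2)^2\ge\tfrac92p^2q^2 .$$
Thus $E\le\varphi(p)+\varphi(q)$ and $E\le\frac29\ell^2\le2\epsilon$. By symmetry, it remains to show that $E\le\varphi(q)+\epsilon$.

With $v=2pq-q^2$, we have
$$E-\varphi(q)=\ell v-\big(V+\tfrac54q^4\big).$$
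This is nonpositive if $v\le0$. If $v>0$, then $t=p/q>\frac12$, and
$$\begin{aligned}\frac{60}{q^4}\Big(V+\tfrac54q^4-\tfrac{21}{10}v^2\Big)&=(t-3)^2(5t^2+60t+11)+60(t-3)+35\\&\ge42(t-3)^2+60(t-3)+35>0 .\end{aligned}$$
Hence $E-\varphi(q)\le\ell v-\frac{21}{10}v^2\le\epsilon$. ∎

*Proof of Proposition 5.* We may assume $W\ne0$ and scale so that $|W|=1$. Write
$$W\eta_\alpha=w_\alpha\eta_\alpha,\qquad P=\sum_\alpha w_\alpha^4,\qquad c_{\alpha\beta\gamma}=\langle[\eta_\alpha,\eta_\beta],\eta_\gamma\rangle.$$
The constants $c_{\alpha\beta\gamma}$ are totally antisymmetric, so they vanish unless the indices are distinct. By Lemma 7,
$$b_\alpha:=\sum_{\beta,\gamma}c_{\alpha\beta\gamma}^2F(w_\alpha;w_\beta,w_\gamma)\ge0 .$$

**Step 1: the last term of $F$ cancels.** The product
$$c_{\alpha\beta\gamma}^2(w_\beta-w_\gamma)(w_\alpha-w_\beta)(w_\alpha-w_\gamma)$$
is invariant under cyclic permutations. For an affine function $f$, the cyclic sum of $f(w_\alpha)(w_\beta-w_\gamma)$ vanishes. Therefore
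$$\sum_\alpha f(w_\alpha)b_\alpha=\sum_\alpha f(w_\alpha)\Big(\big|[\operatorname{ad}_{\eta_\alpha},W]\big|^2+\big|[\operatorname{ad}_{\eta_\alpha},W^2]\big|^2\Big).\tag{8}$$
Since $\lambda_\alpha-w_\alpha$ is independent of $\alpha$, we obtain
$$\sum_\alpha\lambda_\alpha b_\alpha=Q(W)+Q(W^2).\tag{9}$$

**Step 2: the total weight.** Every Weyl tensor satisfies the standard identity
$$\sum_\alpha\big|[\operatorname{ad}_{\eta_\alpha},W]\big|^2=4(n-1)|W|^2;$$
see [T, PW], or [LP] for this normalization. The Killing form of $\mathfrak{so}(n)$ gives $\sum_{\alpha,\gamma}c_{\alpha\beta\gamma}^2=2(n-2)$. Using Lemma 6, we find
$$\begin{aligned}X:=\sum_\alpha\big|[\operatorname{ad}_{\eta_\alpha},W^2]\big|^2&=4(n-2)P-2\sum_{\beta\ne\gamma}w_\beta^2w_\gamma^2\big|[\eta_\beta,\eta_\gamma]\big|^2\\&\ge4(n-2)P-4(1-P)\\&=4(n-1)P-4 .\end{aligned}$$
Since also $X\ge0$, formula (8) with $f=1$ gives
$$\sum_\alpha b_\alpha\ge4(n-1)+\frac{n-1}nX\ge\frac{4(n-1)^2}n(1+P)=5k_n(1+P).\tag{10}$$

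**Step 3: the individual weights.** Fix $\alpha$ and put $A=w_\alpha^2$. Apply Lemma 7 with $a=w_\alpha$ and Lemma 6 with $L=\eta_\alpha$. Here $m_\beta=\sum_\gamma c_{\alpha\beta\gamma}^2$ and $m_\alpha=0$.

For $0\le h\le2$ we have
$$h(\varphi+\chi)\le2\varphi+2(h-1)_+\epsilon.$$
This follows from the identity $h(\varphi+\chi)=2\varphi+2(h-1)\chi-(2-h)(\varphi-\chi)$. Consequently,
$$\begin{aligned}b_\alpha&\le2\sum_{\beta\ne\alpha}m_\beta(\varphi+\chi)(w_\beta)\le4\sum_{\beta\ne\alpha}\varphi(w_\beta)+8\epsilon\\&=4\ell(1-A)+5(P-A^2)+\tfrac{20}{21}\ell^2\\&=5(1+P)-\tfrac1{21}\Big[\big(1-\tfrac{49}4A\big)^2+\tfrac{105}8A^2\Big]\\&<5(1+P).\end{aligned}$$

By (10), we have $0\le b_\alpha<\frac1{k_n}\sum_\beta b_\beta$ for every $\alpha$. Lemma 1 and (9) now prove the proposition, including the strictness assertion. ∎

### 5.3. Conclusion

Let $M$ be as in Theorem A. Since $k_n<n-1$, Theorem B applies. If $M$ is not Einstein, Section 4 shows that it is locally symmetric and that $R$ is nowhere $(n-1)$-positive, hence nowhere $k_n$-positive.

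Suppose that $M$ is Einstein. If the scalar curvature is zero, then $\operatorname{tr}R=0$ and $\Sigma_{k_n}\ge0$ force $R=0$, because $k_n<N$. Otherwise the scalar curvature is positive, and $M$ is closed by Myers' theorem.

Propositions 4 and 5 then give
$$|W|^2Q(W)+Q(W^2)\equiv0.$$
By the strictness in Proposition 5, $R\ge0$ wherever $W\ne0$. Thus $Q(W)\ge0$ everywhere. Integrating (2) gives $\nabla W=0$, so $M$ is locally symmetric.

If $R$ is $k_n$-positive at some point, Proposition 5 forces $W=0$ there. Since $W$ is parallel, it vanishes identically, and $M$ has constant positive curvature. ∎
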